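# The sharp threshold for eventual boundedness and attractors in the Penrose–Fife system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the three-dimensional Penrose–Fife system with heat flux $\nabla(1/\theta)$, boundedness of the temperature and existence of attractors were known for $\theta_0\in L^p$ with $p>3$. We show that the temperature of a finite-energy solution eventually becomes bounded if and only if the Green potential of $\theta_0$ is bounded. This holds for Dirichlet and for no-flux boundary conditions. For the Dirichlet problem, a global attractor exists in the $L^p$ phase space exactly when $p>3/2$. There is also an exponential attractor in $C^{1,\gamma}$ for every $\gamma<1$. The Dirichlet results allow logarithmic and obstacle potentials, and heat sources under a sharp condition.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, let $Q_T=\Omega\times(0,T)$, and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $A=-\Delta:H^1_0\to H^{-1}$ and $G=A^{-1}$. The operator $G$ preserves positivity and maps $L^r$ boundedly into $C(\overline\Omega)$ for $r>3/2$. Let $B=I-\Delta$ with homogeneous Neumann conditions. Throughout,
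$$u=1/\theta,\qquad v=1-u .$$
We study the Penrose–Fife system [PF]
$$\theta_t+\chi_t+Av=g,\qquad \chi_t+B\chi+\xi-\lambda\chi=v,\qquad \xi\in\beta(\chi), \tag{1.1}$$
with $g\in L^\infty(\Omega)$ and $\lambda\ge0$. The first equation reads $\theta_t+\chi_t+\Delta(1/\theta)=g$, with $\theta=1$ on $\partial\Omega$. We use two hypotheses.

**(H1)** $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, and $\hat\beta(0)=0$. The potential $W(r)=\hat\beta(r)-\lambda r^2/2$ is bounded below, and so is $(\xi-\lambda r)r$ for $\xi\in\beta(r)$.

**(H2)** The function $u_*=1-Gg$ satisfies $\delta:=\min_{\overline\Omega}u_*>0$.

Hypothesis (H1) covers the smooth potentials of [S], the logarithmic potential and the double obstacle. If $g=0$, then $u_*\equiv1$ and $\delta=1$.

Put $j(r)=r-1-\log r$. Call $\theta$ *admissible* if $\theta>0$ a.e., $\theta\in L^1\cap H^{-1}$ and $j(\theta)\in L^1$. The energy space $\mathcal X$ consists of the pairs $z=(\theta,\chi)$ with $\theta$ admissible and
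$$\mathcal E(z)=\int_\Omega j(\theta)+\frac12\|\chi\|_{H^1}^2+\int_\Omega\hat\beta(\chi)<\infty .$$
System (1.1) generates a semigroup $S(t)$ on $\mathcal X$ (Proposition 3.1).

For $6/5\le p<\infty$ and $1\le\nu<2$, let $\mathcal X_{p,\nu}=\mathcal X\cap(L^p\times D(B^{\nu/2}))$, with the metric
$$d_{p,\nu}(z_1,z_2)=\|\theta_1-\theta_2\|_p+\|\log^-\theta_1-\log^-\theta_2\|_1+\|B^{\nu/2}(\chi_1-\chi_2)\|_2 .$$
A subset is called *bounded* if it is bounded in this metric and $\mathcal E$ is bounded on it. A *global attractor* is a compact, strictly invariant set that attracts every bounded set.

### 1.2 Previous results

Schimperna [S] treats (1.1) with $g=0$ and $W\in C^2(\mathbb R)$, in $\mathcal X_{p,\nu}$ with $p>3$ and $\nu>3/2$. He proves eventual bounds for $\theta$ and $1/\theta$ and the existence of the global attractor. He also constructs an exponential attractor, whose dimension and attraction are measured in $H^{-1}\times L^2$, or in $H^{-1}\times H^1$.

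Schimperna, Segatti and Zelik [SSZ] treat no-flux conditions, logarithmic-type potentials and also the conserved model. They bound $\theta$ from below for all energy data, and from above when $\theta_0\in L^p$ with $p>3$. The same restriction appears in the results for dynamic boundary conditions in [MRSS, SSZ2]. I know of no eventual upper bound on $\theta$ for the coupled system with general $L^p$ data, $p\le3$.

The exponent $3$ is critical for *instantaneous* smoothing in $\theta_t+\Delta(1/\theta)=0$, as the solution $2(T-t)_+^{1/2}/|x|$ shows (see [BV]). That solution becomes bounded after a delay, by extinction. Remark 2.8 of [SSZ] states that this effect is not expected on a bounded domain with conservation of mass. For scalar fast diffusion equations with positive Dirichlet data, the delayed disappearance of an isolated singularity was studied by Vázquez and Winkler [VW].

### 1.3 Results

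Constants $C$ depend only on $\Omega,\beta,\lambda,g$. Constants $C_E$ may also depend on an upper bound $E$ for the initial energy.

**Theorem 1 (eventual boundedness).** Assume (H1) and (H2). There is $R\ge1$, independent of the initial data, with the following properties. Let $z_0\in\mathcal X$, $\mathcal E(z_0)\le E$ and $P=\|G\theta_0\|_\infty\in[0,\infty]$.

(a) If $P<\infty$, then
$$R^{-1}\le\theta(t)\le R\qquad\text{for all } t\ge T(E,P):=P/\delta+C_E(1+\sqrt P).$$

(b) For every $t\ge0$, $\ \|G\theta(t)\|_\infty\ge P-t\max u_*-C_E$. In particular, if $P=\infty$, then $\theta(t)\notin L^r$ for all $t\ge0$ and all $r>3/2$.

If (H1) holds and (H2) fails, no solution satisfies $\limsup_{t\to\infty}\|\theta(t)\|_\infty<\infty$.

For $g=0$ the two estimates match to leading order. The first time $T_R$ after which $\theta\le R$ satisfies
$$P-C_E\le T_R\le P+C_E(1+\sqrt P).$$
Every $\theta_0\in L^p$ with $p>3/2$ has $P<\infty$. An interior singularity $|x-x_0|^{-2}/\big|\log|x-x_0|\big|$ lies in $L^{3/2}$ near $x_0$ and gives $P=\infty$.

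**Theorem 2 (attractors).** Assume (H1) and (H2). There are sets $\mathcal A\subset\mathcal M\subset\mathcal X$, with $S(t)\mathcal A=\mathcal A$ and $S(t)\mathcal M\subset\mathcal M$, such that the following hold.

(a) For every $\gamma\in(0,1)$, both sets are compact and have finite fractal dimension in $Y_\gamma=C^{1,\gamma}(\overline\Omega)^2$. There are $C_\gamma,\kappa_\gamma>0$ such that, for all data as in Theorem 1(a),
$$\operatorname{dist}_{Y_\gamma}(S(t)z_0,\mathcal M)\le C_\gamma e^{-\kappa_\gamma(t-T(E,P))}\qquad(t\ge T(E,P)).$$

(b) If $p>3/2$, then $\mathcal A$ is the global attractor in $\mathcal X_{p,\nu}$. The assertions in (a) also hold in the metric $d_{p,\nu}$, and $T(E,P)$ is bounded on bounded sets. Thus $\mathcal M$ is an exponential attractor in the phase-space metric.

(c) If $6/5\le p\le3/2$, no compact subset of $\mathcal X_{p,\nu}$ attracts all bounded sets. In particular, there is no global attractor.

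The third result concerns the no-flux problems of [SSZ]. There the equation $\theta_t+\chi_t+\Delta u=0$ is coupled with one of
$$\chi_t-\Delta\chi+\beta(\chi)-\chi=-u,\tag{NC}$$
$$\chi_t=\Delta\big(-\Delta\chi+\beta(\chi)-\chi+u\big).\tag{C}$$
All boundary conditions are homogeneous Neumann. As in [SSZ], $\beta$ is locally Lipschitz and nondecreasing on an open interval containing $0$, $\beta(0)=0$, and $|\beta|,\beta'\to\infty$ at both ends of the interval. Let $V=H^1(\Omega)$, and let a bar denote the spatial mean. Let $G_N\theta$ be the zero-mean solution of the Neumann problem $-\Delta w=\theta-\bar\theta$.

**Theorem 3 (no-flux conditions).** Let $0<\theta_0\in L^1\cap V'$, $\mathcal E(z_0)\le E$ and $P=\|G_N\theta_0\|_\infty$. The following hold for both (NC) and (C).

(a) If $P<\infty$, in particular if $\theta_0\in L^p$ with $p>3/2$, then $\theta(t)\le C(E,P)$ for all $t\ge C_E(1+P)$.

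(b) If $P=\infty$, then $\theta(t)\notin L^r$ for all $t\ge0$ and all $r>3/2$.

### 1.4 Method

Integrating the heat balance in time shows that $U=\int_0^tu$ is uniformly positive once $t$ is large compared with $P$. The main work is to pass from a lower bound on $U$ to an upper bound on $\theta$.

For the uncoupled equation without a source, this would follow from Bénilan–Crandall time monotonicity [BC]. Combining such monotonicity with the Green operator is the idea of the Green function method of Bonforte and Vázquez (see [BF]). That monotonicity is unavailable in the presence of $\chi_t$. We replace it by the estimates
$$\theta U^3\le C\quad\text{(Dirichlet)},\qquad \int_\Omega\theta^{7/2}U^{5/2}\le C\quad\text{(no-flux)}.$$

## 2. The scalar equation

### 2.1 Solutions and approximation

If $0\le\theta\in L^1\cap H^{-1}$, then $\langle\theta,\phi\rangle=\int\theta\phi$ for every $\phi\in H^1_0$. Indeed, mollifying $|\phi|$ gives $\int\theta|\phi|\le\|\theta\|_{H^{-1}}\|\nabla\phi\|_2$ for $\phi\in C_c^\infty$, and the claim follows by density.

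Following the duality approach of [DK, SSZ], let $J$ on $H^{-1}$ be the convex conjugate of the functional $\phi\mapsto-\int\log(1-\phi)$ on $H_0^1$. This functional is taken to be $+\infty$ unless $\phi<1$ a.e. Since $j^*(r)=-\log(1-r)$, Young's inequality and its equality case give, for admissible $\theta$,
$$J(\theta)\le\int j(\theta);\qquad\text{if }v=1-1/\theta\in H^1_0,\text{ then } J(\theta)=\int j(\theta)\text{ and }v\in\partial J(\theta).\tag{2.1}$$

For admissible $\theta_0$ and $f\in L^2(Q_T)$, consider
$$\theta_t+Av=f,\qquad\theta(0)=\theta_0.\tag{2.2}$$
Call the data *smooth* if $\theta_0>0$, $\theta_0-1\in C_c^\infty(\Omega)$ and $f\in C_c^\infty(\Omega\times[0,T])$. Set $\psi=G1$. For smooth data, comparison gives the a priori bounds
$$\theta\le\max\theta_0+t\|f\|_{L^\infty},\qquad u\le\max(1/\theta_0)+\|f\|_{L^\infty}\psi .$$
After modifying the nonlinearity outside this range, the uniformly parabolic theory [LSU, Ch. V] gives a positive solution in $C^\infty(\overline{Q_T})$.

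**Lemma 2.1.** Problem (2.2) has a solution $\theta\in C([0,T];L^1)\cap H^1(0,T;H^{-1})$ such that $\theta(t)$ is admissible for every $t$ and $v=1-1/\theta\in L^2(0,T;H^1_0)$. It is the only $H^1(0,T;H^{-1})$ solution of (2.2) with $v\in\partial J(\theta)$.

Suppose that smooth data satisfy $\theta_{0n}\to\theta_0$ in $L^1$, $\sup_n\int j(\theta_{0n})<\infty$ and $f_n\to f$ in $L^2(Q_T)$. Then $\theta_n\to\theta$ in $C([0,T];L^1)$ and $u_n\to u$ in $L^1(Q_T)$.

*Proof.* Truncate $\theta_0$ to $[1/n,n]$. This decreases $j(\theta_0)$ and gives a function that is at most $\theta_0+1/n$. Cut off and mollify its difference from $1$, with a sufficiently small $L^2$ error. We obtain smooth data $\theta_{0n}\to\theta_0$ in $L^1$ with
$$\limsup\int j(\theta_{0n})\le\int j(\theta_0),\quad \limsup\|G\theta_{0n}\|_\infty\le\|G\theta_0\|_\infty,\quad\theta_{0n}\ge\min(1,\operatorname{ess\,inf}\theta_0).\tag{2.3}$$

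For any approximating sequence as in the statement, Kato's inequality and testing by $v_n$ give
$$\|\theta_n(t)-\theta_m(t)\|_1\le\|\theta_{0n}-\theta_{0m}\|_1+\|f_n-f_m\|_{L^1(Q_T)},$$
$$\int j(\theta_n(t))+\frac12\int_0^t\|\nabla v_n\|_2^2\le\int j(\theta_{0n})+C\|f_n\|^2_{L^2(Q_T)}.\tag{2.4}$$
Thus $\theta_n$ converges in $C([0,T];L^1)$ to some $\theta$. By Fatou's lemma, $\theta(t)>0$ a.e. and $j(\theta(t))\in L^1$ for every $t$. Hence $v_n\to1-1/\theta$ in measure and weakly in $L^2(0,T;H_0^1)$, and therefore strongly in $L^1(Q_T)$.

The limit satisfies $\theta(t)=\theta_0+\int_0^t(f-Av)$, so it lies in $H^1(0,T;H^{-1})$. By (2.1), $v\in\partial J(\theta)$. Uniqueness follows from the monotonicity of $\partial J$. ∎

### 2.2 Pointwise estimates

We use the Aleksandrov–Krylov–Tso maximum principle [T]. Its short proof is included for convenience.

**Lemma 2.2.** Let $Z\in C(\overline{Q_T})$ be smooth in $\Omega\times(0,T]$ and nonpositive on the parabolic boundary. Let $\Gamma=\{Z>0,\ Z_t\ge0,\ \Delta Z\le0\}$. Then
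$$(\sup Z_+)^4\le C\int_\Gamma Z_t(-\Delta Z)^3.\tag{2.5}$$
Consequently, if $u>0$ and $Z_t-u^2\Delta Z\le u^2h$ on $\{Z>0\}$, then
$$(\sup Z_+)^4\le C\int_{\{Z>0\}}u^2h_+^4.\tag{2.6}$$

*Proof.* Let $m=\max Z=Z(x_0,t_0)>0$ and $d=\operatorname{diam}\Omega$. If $d|\zeta|<a<m$, the function $a+\zeta\cdot(x-x_0)$ is positive on $\overline\Omega$ and lies below $Z$ at $(x_0,t_0)$. So $Z$ first touches it at an interior point of $\Omega$. At that point $Z>0$, $Z_t\ge0$, $\nabla Z=\zeta$ and $D^2Z\le0$.

The map $(\nabla Z,\ Z-(x-x_0)\cdot\nabla Z)$ therefore sends $\Gamma\cap\{D^2Z\le0\}$ onto a set of measure at least $cm^4/d^3$. Its Jacobian is $Z_t\det D^2Z$. The area formula and the arithmetic–geometric mean inequality give (2.5).

For (2.6), note that $0\le Z_t\le u^2h$ and $0\le-\Delta Z\le h$ on $\Gamma$. ∎

**Proposition 2.3.** Let $\theta$ solve (2.2), let $U(t)=\int_0^tu$, and let $N\ge1$. The following estimates hold a.e. in $\Omega$, for every $t\in(0,T]$.

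(a) If $T\le1$, then $\sqrt t\,u\le C(1+\|f\|_{L^4(Q_T)}^2)$.

(b) If $\theta_0\ge1/N$ and $\|f\|_{L^8(Q_T)}\le N$, then $\theta U^3\le C(N,T)$.

Suppose further that $f=g-b_t$ with $b\in H^1(0,T;L^2)$.

(c) If $T=1$ and $\int j(\theta_0)+\|b_t\|_{L^2(Q_1)}+\sup_t\|b(t)\|_6\le N$, then $U\le C(N)$.

(d) If (H2) holds, $|b|\le N$ and $0<\sigma<\delta$, then
$$\|G\theta(T)\|_\infty\le(\|G\theta_0\|_\infty-\sigma T)_++C\Big(N+\frac1{\delta-\sigma}\Big).$$

*Proof.* By Lemma 2.1 and (2.3), it suffices to treat smooth data. For (a) and (b), cut off and mollify $f$. For (c) and (d), extend $b$ constantly in time, then cut off in space and mollify $b$ and $g$ separately. These operations do not increase the norms in the hypotheses, and $Gg_n\to Gg$ uniformly.

Let $F(t)=\int_0^tf$ and $L=\partial_t-u^2\Delta$. From $\theta_t+\Delta u=f$ we obtain
$$Lu=-u^2f,\qquad-\Delta U=\theta-\theta_0-F,\qquad LU=2u-u^2(\theta_0+F).\tag{2.7}$$
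On the lateral boundary, $u=1$ and $U=t$. Each function $Z$ below is nonpositive on the parabolic boundary.

(a) Take $Z=\sqrt t\,u-1-\psi$. On $\{Z>0\}$ we have $t^{-1/2}<u$, so
$$LZ=\frac{u}{2\sqrt t}-\sqrt t\,u^2f-u^2\le u^2\sqrt t\,|f|.$$
With $m=\sup\sqrt t\,u$, estimate (2.6) gives $m\le C+Cm^{1/2}\|f\|_{L^4}$. This proves (a).

(b) First take $Z=u-N$. By (2.6), $\sup u\le N+C(\sup u)^{1/2}\|f\|_{L^4}$. Hence $u\le K$ for some $K=K(N,T)$.

Now let $M\ge4$ and $Z=U-Mtu$. Put $h=|F|+T|f|$, so that $\|h\|_{L^8(Q_T)}\le2TN$. By (2.7),
$$LZ=(2-M)u-u^2(\theta_0+F)+Mtu^2f\le u^2M\Big(h-\frac\theta2\Big).$$
On $\{Z>0\}$ we have $Mtu<U\le Kt$, so $u<K/M$ and $\theta>M/K$. Using (2.6) and $(h-a)_+^4\le a^{-4}h^8$, we find
$$(\sup Z_+)^4\le C\Big(\frac KM\Big)^2M^4\Big(\frac{2K}M\Big)^4\int_{Q_T}h^8\le C(N,T)M^{-2}.$$
Therefore
$$U\le MTu+C(N,T)M^{-1/2}\qquad\text{in } \overline{Q_T},\text{ for every }M\ge4 .$$
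At a given point choose $M=4(K/u)^{2/3}$. This gives $U\le C(N,T)u^{1/3}$, which is (b).

(c) Take $Z=U-t$. On $\Gamma$ we have $u\ge1$, so $\theta\le1$ and $-\Delta Z\le1+|F|$. By (2.5) and (2.4),
$$(\sup Z_+)^4\le C\|u\|_{L^2(Q_1)}\,\|1+|F|\|_{L^6(Q_1)}^3\le C(N).$$

(d) Put $\Lambda=2/(\delta-\sigma)$ and $k(t)=\max(\|G\theta_0\|_\infty,\sigma T)-\sigma t\ge0$. Take
$$Z=G(\theta+b)-(\Lambda+N)\psi-k(t).$$
Then $Z_t=u-u_*+\sigma\le u-2/\Lambda$ and $-\Delta Z\le\theta-\Lambda$. Where $Z_t\ge0$ we have $\theta\le\Lambda/2$, and hence $\Delta Z>0$. So $\Gamma$ is empty and $Z\le0$. At $t=T$ this gives (d). ∎

## 3. The coupled system

Equip $\mathcal H=H^{-1}\times L^2$ with the equivalent Hilbert norm
$$\|z\|_{\mathcal H}^2=\|\nabla G(\theta+\chi)\|_2^2+\|\chi\|_2^2 .$$
A *solution* of (1.1) is a function $z\in H^1_{\rm loc}([0,\infty);\mathcal H)$ with values in $\mathcal X$ that satisfies (1.1) for a.e. $t$. We also require $v\in L^2(0,T;H^1_0)$, $\chi\in L^2(0,T;D(B))$ and $\xi\in L^2(Q_T)$ for every $T$.

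**Proposition 3.1.** Assume (H1). Every $z_0\in\mathcal X$ has a unique solution $z(t)=S(t)z_0$. Its temperature is the solution of (2.2) with $f=g-\chi_t$. Moreover,
$$\|S(t)z_1-S(t)z_2\|_{\mathcal H}\le e^{\lambda t}\|z_1-z_2\|_{\mathcal H}.\tag{3.1}$$
If (H2) holds and $\mathcal E(z_0)\le E$, then
$$\sup_{t\ge0}\mathcal E(z(t))+\int_0^\infty\|z_t\|_{\mathcal H}^2\le C_E.\tag{3.2}$$

*Proof.* Let $\mathcal K(\chi)=\frac12\|\chi\|_{H^1}^2+\int\hat\beta(\chi)$. Its subdifferential in $L^2$ is $B+\beta$, and $\|B\chi\|_2\le\|B\chi+\xi\|_2$ for $\xi\in\beta(\chi)$ [Br]. The functional
$$\Phi(z)=J(\theta)+\mathcal K(\chi)-\tfrac\lambda2\|\chi\|_2^2-\langle\theta+\chi,Gg\rangle$$
is a proper, lower semicontinuous convex functional on $\mathcal H$ plus a term with $\lambda$-Lipschitz gradient.

By [Br, Ch. III], its gradient flow from $z_0\in D(\Phi)$ exists and is unique in $H^1_{\rm loc}([0,\infty);\mathcal H)$. The flow satisfies (3.1) and
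$$\Phi(z(t))+\int_0^t\|z_t\|_{\mathcal H}^2=\Phi(z_0).$$
Since $J$ and $\mathcal K$ act on separate variables, the flow reads
$$G(\theta_t+\chi_t)=Gg-v,\qquad G(\theta_t+\chi_t)+\chi_t=Gg-B\chi-\xi+\lambda\chi,$$
with $v\in\partial J(\theta)$ and $\xi\in\beta(\chi)$. Lemma 2.1, with $f=g-\chi_t$, shows that $\theta(t)$ is admissible and $v=1-1/\theta$. So $z$ solves (1.1). Conversely, every solution is such a gradient flow, by (2.1).

By (2.1), $\Phi(z_0)\le C(1+E)$, and for a.e. $t$
$$\Phi(z)=\int(u_*\theta-1-\log\theta)+\tfrac12\|\chi\|^2_{H^1}+\int \big(W(\chi)-\chi\,Gg\big).$$
Under (H1) and (H2) this is at least $c\,\mathcal E(z)-C$. This proves (3.2) for a.e. $t$, and lower semicontinuity extends it to every $t$. ∎

Since $G(\theta_t+\chi_t)=u-u_*$, we have $\|z_t\|^2_{\mathcal H}=\|\nabla(u-u_*)\|_2^2+\|\chi_t\|_2^2$. Integrating in time gives the basic identity
$$\int_s^tu=(t-s)u_*+G\big(\theta(t)-\theta(s)\big)+G\big(\chi(t)-\chi(s)\big).\tag{3.3}$$

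If two solutions have temperatures at most $R$, their difference $z=(\theta,\chi)$ satisfies
$$\frac12\frac d{dt}\|z\|_{\mathcal H}^2+R^{-2}\|\theta\|_2^2+\|\chi\|_{H^1}^2\le\lambda\|\chi\|_2^2.\tag{3.4}$$
To see this, test the two difference equations by $G(\theta+\chi)$ and by $\chi$. The coupling terms cancel, and $v_1-v_2=\theta/(\theta_1\theta_2)$.

**Lemma 3.2.** Let $\chi\in H^1(0,T;L^2)\cap L^2(0,T;D(B))$ solve $\chi_t+B\chi+\xi=h\in L^2(Q_T)$, with $\xi\in\beta(\chi)$ and $\mathcal K(\chi(0))<\infty$. For $2\le q<\infty$ and $0<\tau<T$,
$$\|\chi\|_{W^{2,1}_q(\Omega\times(\tau,T))}\le C(q,\tau,T)\big(\|h\|_{L^q(Q_T)}+\|\chi(0)\|_q\big).\tag{3.5}$$
For two such solutions,
$$\|\xi_1-\xi_2\|_{L^1(Q_T)}\le\|\chi_1(0)-\chi_2(0)\|_1+\|h_1-h_2\|_{L^1(Q_T)}.\tag{3.6}$$

*Proof.* Replace $\beta$ by its Yosida approximation $\beta_\varepsilon$, keeping $h$ and $\chi(0)$. The usual monotonicity argument gives $\chi_\varepsilon\to\chi$ and $\xi_\varepsilon=\beta_\varepsilon(\chi_\varepsilon)\rightharpoonup\xi$ in $L^2(Q_T)$. So it suffices to estimate the approximations.

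Testing by $|\chi_\varepsilon|^{q-2}\chi_\varepsilon$ gives $\|\chi_\varepsilon(t)\|_q\le\|\chi(0)\|_q+\int_0^t\|h\|_q$. Let $\eta(t)\in[0,1]$ be smooth, zero near $0$ and equal to one on $[\tau,T]$. Test by $\eta^q|\xi_\varepsilon|^{q-2}\xi_\varepsilon$ and use
$$0\le\int_0^r|\beta_\varepsilon|^{q-2}\beta_\varepsilon\le|r|\,|\beta_\varepsilon(r)|^{q-1}.$$
This gives $\|\eta\xi_\varepsilon\|_{L^q}\le\|\eta h\|_{L^q}+q\|\eta'\chi_\varepsilon\|_{L^q}$. Maximal $L^q$ regularity for the Neumann heat equation, applied to $\eta\chi_\varepsilon$, gives (3.5).

For (3.6), test the difference of the approximate equations by $\operatorname{sign}(\chi_{1,\varepsilon}-\chi_{2,\varepsilon})$. ∎

**Lemma 3.3.** Assume (H1), (H2) and $\mathcal E(z_0)\le E$. For $t\ge1$ and $q<\infty$,
$$\|z_t\|_{L^\infty(t,\infty;\mathcal H)}+\|\chi(t)\|_{H^2}+\|u(t)\|_\infty\le C_E,\qquad\|\chi\|_{W^{2,1}_q(\Omega\times(t,t+1))}\le C_{E,q}.\tag{3.7}$$
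For all $t\ge0$,
$$\|G(\theta(t)-\theta_0)\|_\infty\le C_E(1+t).\tag{3.8}$$

*Proof.* Applying (3.1) to time translates gives $\|z_t(t)\|_{\mathcal H}\le e^{\lambda(t-s)}\|z_t(s)\|_{\mathcal H}$ for a.e. $s<t$. With (3.2), this bounds $z_t$ in $L^\infty(1/4,\infty;\mathcal H)$.

So for $t\ge1/4$, $v$ is bounded in $H^1_0\subset L^6$ and $\chi_t$ is bounded in $L^2$. The phase equation then bounds $\chi$ in $H^2\subset L^\infty$.

Apply (3.5) with $h=v+\lambda\chi$ and $q=6$. It bounds $\chi_t$ in $L^6(\Omega\times(t,t+1))$ for $t\ge1/2$. Proposition 2.3(a), used on intervals of length $1/4$, gives $u\le C_E$ for $t\ge3/4$. Now $h$ is bounded, and (3.5) completes the proof of (3.7).

Proposition 2.3(c), with $b=\chi$, gives $\int_0^1u\le C_E$. Hence $0\le\int_0^tu\le C_E(1+t)$. Also $\|G\chi(t)\|_\infty\le C_E$ for all $t\ge0$, by (3.2). So (3.8) follows from (3.3). ∎

## 4. Proof of Theorem 1

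Part (a) is contained in the following statement.

**Proposition 4.1.** Assume (H1) and (H2). There is a positively invariant set $\mathcal B\subset\mathcal X$, compact in $\mathcal H$ and bounded in every $Y_\gamma$, with these properties.

- On $\mathcal B$, $R^{-1}\le\theta\le R$ and $\|B\chi\|_2\le C$.
- Trajectories in $\mathcal B$ are uniformly Lipschitz in time, with values in $\mathcal H$.
- If $\mathcal E(z_0)\le E$ and $\|G\theta_0\|_\infty\le P<\infty$, then $S(t)z_0\in\mathcal B$ for all $t\ge T(E,P)$.

*Proof.* **Step 1: decay of the potential.** By (3.8), $\|G\theta(1)\|_\infty\le P_1:=P+C_E$, where we may take $P_1\ge1$. Apply Proposition 2.3(d) from time $1$, with $b=\chi$ and $\sigma=\delta/(1+P_1^{-1/2})$. After a time $P_1/\sigma=(P_1+\sqrt{P_1})/\delta$, the potential is at most $C_E\sqrt{P_1}$.

Apply the same estimate from that time on, now with $\sigma=\delta/2$. We obtain
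$$\|G\theta(s)\|_\infty\le C_E\qquad\text{for all }s\ge T_1=P/\delta+C_E(1+\sqrt P),$$
where $T_1\ge1$.

**Step 2: an upper bound depending on $E$.** Let $s\ge T_1$. Since $G\theta\ge0$, identity (3.3) gives
$$\int_s^{s+\tau}u\ge\delta\tau-C_E\ge1$$
for some $\tau$ depending only on $E$. By (3.7), Proposition 2.3(b) applies on $(s,s+\tau)$ with $N=C_E$. Hence there is $K_E\ge1$ such that
$$\theta(t)\le K_E\qquad\text{for all }t\ge T_2=T_1+\tau .$$

**Step 3: removing the dependence on $E$.** By (3.2), there is $t_1\in[T_2,T_2+C_E]$ at which the equations hold and $\|z_t(t_1)\|_{\mathcal H}\le1/K_E$. At this time $\|u-u_*\|_2\le C/K_E$, and
$$\delta\theta\le\theta u_*=1+\theta(u_*-u)\le1+K_E|u-u_*| .$$
Thus $\|\theta\|_2+\|u\|_2\le C$. This bounds $\|G\theta\|_\infty$. It also bounds $\int j(\theta)$, since $j(\theta)\le\theta+u$.

Test the phase equation at $t_1$ by $\chi$. By (H1) we get $\|\chi\|_{H^1}\le C$, and then $\int\hat\beta(\chi)\le\int\xi\chi\le C$. So $z(t_1)$ belongs to
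$$\mathcal B_0=\{z\in\mathcal X:\ \mathcal E(z)\le C_0,\ \|G\theta\|_\infty\le C_0\},$$
where $C_0$ does not depend on the data.

Apply Steps 1–2 and (3.7) to $\mathcal B_0$. They give $T_0\ge1$ and $R$, independent of the data, such that solutions starting in $\mathcal B_0$ satisfy $R^{-1}\le\theta\le R$ for $t\ge T_0$.

**Step 4: regularity.** Consider such a solution for $t\ge T_0$. By (3.7), $f=g-\chi_t$ is bounded in every $L^q$ on unit time intervals. The equation $\theta_t-\operatorname{div}(u^2\nabla\theta)=f$ is uniformly parabolic and has constant boundary values. By the De Giorgi–Nash theorem [LSU, Thm. III.10.1], $\theta$ is uniformly Hölder continuous on $\overline\Omega\times[T_0+1,\infty)$.

Applying (3.4) to time translates and using (3.7) gives $\theta_t\in L^2$ locally in time. Hence $v\in W^{2,1}_2$ locally in time, and
$$v_t-u^2\Delta v=u^2f,\qquad v|_{\partial\Omega}=0.$$
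The coefficient is uniformly continuous. So this linear problem, with zero initial value and an $L^q$ right-hand side, is uniquely and boundedly solvable in $W^{2,1}_q$ for each $q\ge2$ [LSU, Thm. IV.9.1].

Apply this to $v$ multiplied by a time cutoff. It bounds $v$ in $W^{2,1}_q(\Omega\times(t,t+1))$ for $t\ge T_0+2$. The same bound holds for $\chi$ by (3.7). For $\gamma<1-5/q$, this space embeds in $C([t,t+1];C^{1,\gamma}(\overline\Omega))$. So $z(t)$ is bounded in each $Y_\gamma$.

Let $\mathcal B$ be the $\mathcal H$-closure of $\bigcup_{t\ge T_0+2}S(t)\mathcal B_0$. All the bounds, including the energy bound, pass to the closure. Positive invariance and the Lipschitz bound in time follow from (3.1) and (3.7). Finally, $S(t)z_0\in\mathcal B$ for $t\ge t_1+T_0+2$. ∎

**Proof of Theorem 1(b).** Since $u>0$, identity (3.3) gives $G\theta(t)\ge G\theta_0-tu_*-C_E$. The last assertion follows because $G$ maps $L^r$ into $L^\infty$ for $r>3/2$. ∎

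**Necessity of (H2).** Suppose that $\min u_*\le0$ and that $\theta\le K$ for all $t\ge s$. Then $u-u_*\ge1/(2K)$ on a fixed nonempty open set. By (3.3), $\|z(t)\|_{\mathcal H}$ grows at least linearly.

On the other hand, (H1) gives
$$\frac12\frac d{dt}\|z\|_{\mathcal H}^2=\int(1-\theta u_*)+\int\chi\,Gg-\|\chi\|_{H^1}^2-\int(\xi-\lambda\chi)\chi\le C(K).$$
So $\|z(t)\|_{\mathcal H}=O(\sqrt t)$, a contradiction. ∎

## 5. Proof of Theorem 2

### 5.1 Existence

We use a covering argument in the style of [EMZ, MP]. The use of an $L^1$ estimate for $\xi_1-\xi_2$ to handle obstacle potentials is due to Segatti and Zelik [SZ].

Let $z=(\theta,\chi)$ be the difference of two trajectories in $\mathcal B$. Since $L^2\times L^2$ embeds in $\mathcal H$, estimate (3.4) gives, for a sufficiently large fixed $\ell$,
$$\|z(\ell)\|_{\mathcal H}\le\tfrac14\|z(0)\|_{\mathcal H}+C\|\chi\|_{L^2(Q_\ell)}.\tag{5.1}$$
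It also gives
$$\|\theta\|_{L^2(Q_\ell)}+\|\chi\|_{L^2(0,\ell;H^1)}\le C\|z(0)\|_{\mathcal H}.$$
As $|v_1-v_2|\le R^2|\theta|$, estimate (3.6) yields $\|\xi_1-\xi_2\|_{L^1(Q_\ell)}\le C\|z(0)\|_{\mathcal H}$. The phase equation then shows that
$$\|\chi\|_{\mathcal W}\le C\|z(0)\|_{\mathcal H},\qquad\mathcal W=L^2(0,\ell;H^1)\cap W^{1,1}(0,\ell;(H^2)').\tag{5.2}$$

The embedding $\mathcal W\subset L^2(Q_\ell)$ is compact [Si, Cor. 4]. By (5.1) and (5.2), there is an integer $N$ with the following property. For every $r>0$, each subset of $\mathcal B$ of $\mathcal H$-diameter at most $r$ splits into at most $N$ pieces whose images under $S(\ell)$ have diameter at most $r/2$.

Let $r_0>0$ bound the diameter of $\mathcal B$. By induction, $S(n\ell)\mathcal B$ contains a $2^{-n}r_0$-net $\Sigma_n$ with at most $N^n$ points. Define
$$\mathcal M=\overline{\bigcup_{n\ge0}\bigcup_{t\ge0}S(t)\Sigma_n}^{\,\mathcal H},\qquad\mathcal A=\bigcap_{t\ge0}S(t)\mathcal B .$$
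The set $\mathcal M\subset\mathcal B$ is compact and positively invariant. For $t\ge n\ell$ we have $\operatorname{dist}_{\mathcal H}(S(t)\mathcal B,\mathcal M)\le2^{-n}r_0$.

To bound the dimension, fix $n\ge1$. The sets $S(t)\Sigma_k$ with $k\ge n$ or $t\ge n\ell$ lie in $S(n\ell)\mathcal B$. The remaining points form at most $nN^n$ curves of length at most $Cn$. Hence $Cn^2(2N)^n$ closed balls of radius $2^{-n}r_0$ cover $\mathcal M$. Its fractal dimension in $\mathcal H$ is therefore at most $\log_2(2N)$.

The sets $S(t)\mathcal B$ are nested and compact, and each $S(t)$ is continuous. So $\mathcal A$ is nonempty, compact and strictly invariant, and it attracts $\mathcal B$. Since $\mathcal M$ is closed and attracts $\mathcal A$, we have $\mathcal A\subset\mathcal M$.

For differences of elements of $\mathcal B$ we have $\|\theta\|_2^2\le\|\theta\|_{H^{-1}}\|\nabla\theta\|_2$. Now interpolate between $L^2$ and $C^{1,\gamma'}$ with $\gamma'>\gamma$, and between $L^2$ and $D(B)$. For some $\alpha>0$ this gives
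$$\|z_1-z_2\|_{Y_\gamma}+d_{p,\nu}(z_1,z_2)\le C_{\gamma,p,\nu}\|z_1-z_2\|_{\mathcal H}^\alpha\qquad(z_1,z_2\in\mathcal B).$$
So compactness, finite dimension, attraction and exponential attraction all transfer to these metrics.

Proposition 4.1 now proves (a). It also proves (b), because $\|G\theta_0\|_\infty\le C_p\|\theta_0\|_p$ for $p>3/2$. ∎

### 5.2 Nonexistence for $p\le3/2$

Let $p'\ge3$ be the conjugate exponent. Let $D_n\subset\Omega$ be balls with centre $x_0$ and radii tending to zero. There are functions $0\le\phi_n\in C_c^\infty(D_n)$ with
$$\|\phi_n\|_{p'}=1,\qquad\|\Delta\phi_n\|_1\le n^{-2}.$$
Indeed, multiply $(|x-x_0|^2+\varepsilon^2)^{-1/2}$ by a fixed cutoff in $D_n$ that equals one near $x_0$. As $\varepsilon\to0$, the $L^1$ norm of the Laplacian stays bounded while the $L^{p'}$ norm diverges. Take $\varepsilon$ small and normalize.

The data $z_{0n}=(1+\phi_n^{p'-1},0)$ form a bounded subset of $\mathcal X_{p,\nu}$. By (3.8),
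$$\|\theta_n(n)\|_{L^p(D_n)}\ge\int\phi_n\theta_{0n}-\int\Delta\phi_n\,G\big(\theta_n(n)-\theta_{0n}\big)\ge1-C\,\frac{1+n}{n^2}.$$
Since $|D_n|\to0$, no subsequence of $\theta_n(n)$ converges in $L^p$. A compact attracting set would force such a subsequence to exist. This proves (c). ∎

## 6. Proof of Theorem 3

Write $\|\cdot\|_*$ for $\|\cdot\|_2$ in case (NC), and for $\|\nabla G_N\cdot\|_2$ in case (C), where $\chi$ has constant mean. We use two results of [SSZ].

**(F1)** (Theorems 2.3 and 2.6, and the energy estimates of §3.1.) There is a unique solution. For every $T$ it satisfies $\theta\in C([0,T];L^1)\cap H^1(0,T;V')$, $u=1/\theta\in L^2(0,T;V)$, $\chi\in L^2(0,T;H^2)$ and $\beta(\chi)\in L^2(Q_T)$. Moreover,
$$\sup_t\mathcal E(z(t))+\sup_t\|u\|_{L^2(t,t+1;V)}+\int_0^\infty\big(\|\nabla u\|_2^2+\|\chi_t\|_*^2\big)\le C_E .$$

**(F2)** (Theorem 2.7.) If also $\theta_0\in L^{7/2}$, then $\theta\le C(E,\|\theta_0\|_{7/2})$ for $t\ge2$.

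As in §2.1, the pairing of a nonnegative element of $L^1\cap V'$ with an element of $V$ is given by the integral. Put $f=-\chi_t$, $F=\chi_0-\chi$ and $U=\int_0^tu$. In the weak Neumann sense,
$$-\Delta U=\theta-\theta_0-F.\tag{6.1}$$

**Step 1: a bound for the source.** Let $Dw=w(\cdot+\tau)-w$ and
$$X=\|\nabla G_ND(\theta+\chi)\|_2^2+\|D\chi\|_*^2 .$$
The mean of $\theta+\chi$ is conserved. Test the differenced heat equation by $G_ND(\theta+\chi)$. Test the differenced phase equation by $D\chi$ in case (NC), and by $G_ND\chi$ in case (C). The coupling terms cancel, and monotonicity gives
$$X'+2\|\nabla D\chi\|_2^2\le2\|D\chi\|_2^2 .$$
In case (C) we have $\|D\chi\|_2^2\le\|D\chi\|_*\|\nabla D\chi\|_2$. So in both cases $X'+\|D\chi\|_V^2\le CX$.

Multiply by $t/\tau^2$, integrate and let $\tau\to0$. By (F1),
$$\int_0^Tt\|f\|_V^2\,dt\le C_{E,T}.\tag{6.2}$$
Together with (F1) and the same interpolation inequality, this shows that $f\in L^1(Q_T)$.

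**Step 2: a weighted inequality.** Fix $k\ge1$ and $\varepsilon>0$. Set
$$U^\varepsilon=U+\varepsilon,\qquad y=\min(\theta U^\varepsilon,k).$$
Then $y$ is a bounded Lipschitz function of $(u,U^\varepsilon)$, so $y\in L^2(0,T;V)$. For $r\ge0$ and $a\ge\varepsilon$, define
$$H(r,a)=\frac1a\int_0^{ra}\min(\rho,k)^{5/2}\,d\rho .$$
This function is convex in $r$. Its derivatives
$$H_r=\min(ra,k)^{5/2},\qquad H_a=\tfrac57a^{-2}\min(ra,k)^{7/2}$$
are bounded and continuous, and $\frac27rH_r\le H\le rH_r$.

We use the convexity argument of Alt and Luckhaus [AL]. With $I(t)=\int H(\theta(t),U^\varepsilon(t))$, convexity gives
$$I(t)-I(t-\tau)\le\langle\theta(t)-\theta(t-\tau),y(t)^{5/2}\rangle+\int_{t-\tau}^t\!\int H_a\big(\theta(t-\tau),U^\varepsilon(s)\big)u(s)\,dx\,ds .$$
Divide by $\tau$, integrate in $t$ and let $\tau\to0$. Since $\theta\in C([0,T];L^1)\cap H^1(0,T;V')$, we obtain
$$I(t)\le I(0)+\int_0^t\!\int\Big(fy^{5/2}+\nabla u\cdot\nabla y^{5/2}+H_a(\theta,U^\varepsilon)u\Big).\tag{6.3}$$

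Because $y\le\theta U^\varepsilon$, we have $H_au\le\frac57\theta y^{3/2}$. On $\{y<k\}$ we have $y\nabla u=\nabla U-u\nabla y$, and elsewhere $\nabla y=0$ a.e. Hence
$$\nabla u\cdot\nabla y^{5/2}\le\tfrac53\nabla U\cdot\nabla y^{3/2}.$$
By (6.1) and $\theta_0>0$, the spatial integral of the right-hand side is at most $\frac53\int(\theta+|F|)y^{3/2}$.

Finally, $I(0)\le\int\theta_0\min(\varepsilon\theta_0,k)^{5/2}\to0$ as $\varepsilon\to0$. Insert these bounds in (6.3) and let $\varepsilon\to0$, using dominated convergence. From now on $y=\min(\theta U,k)$ and $X_k=\int\theta y^{5/2}$. We obtain
$$X_k(t)\le C\int_0^t\!\int\big(|f|y^{5/2}+\theta y^{3/2}+|F|y^{3/2}\big).\tag{6.4}$$

**Step 3: Gronwall's lemma.** By (F1), $\|U(t)\|_6\le C_{E,T}\sqrt t$ on $[0,T]$. Since $y^{7/2}\le U\theta y^{5/2}$, Hölder's inequality gives
$$\|y\|_3^{7/2}\le\|U\|_6X_k\le C_{E,T}\sqrt t\,X_k .$$
The three spatial integrals in (6.4) are bounded, respectively, by
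$$\|f\|_6\|y\|_3^{5/2},\qquad X_k+\|\theta\|_1,\qquad\|F\|_2\|y\|_3^{3/2}.$$
Therefore
$$X_k(t)\le C_{E,T}\int_0^t\big(1+s^{5/14}\|f(s)\|_6\big)\big(1+X_k(s)\big)\,ds .$$
The coefficient is integrable by (6.2), because $s^{5/14}=s^{-1/7}s^{1/2}$. Gronwall's lemma and the limit $k\to\infty$ give
$$\int\theta(T)^{7/2}U(T)^{5/2}\le C_{E,T}.\tag{6.5}$$

**Step 4: conclusion.** By (6.1),
$$U(t)=\overline{U}(t)+G_N\theta(t)-G_N\theta_0-G_NF(t),\qquad\|G_NF(t)\|_\infty\le C_E.\tag{6.6}$$
Jensen's inequality gives $\bar u\ge1/\bar\theta\ge1/C_E$.

We also have $G_N\theta\ge-C\|\theta\|_1$ whenever $\theta\ge0$. To see this, write $G_N\theta=\int_0^\infty(e^{s\Delta}\theta-\bar\theta)\,ds$ with the Neumann heat semigroup. Use positivity for $s\le1$ and exponential $L^1$–$L^\infty$ decay for $s\ge1$.

If $P<\infty$, then (6.6) gives $U(T)\ge T/C_E-P-C_E$. So $U(T)\ge1$ for a suitable $T=C_E(1+P)$. By (6.5), $\|\theta(T)\|_{7/2}\le C(E,P)$. Applying (F2) from time $T$ proves (a).

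Conversely, suppose that $\theta(t)\in L^r$ for some $t$ and some $r>3/2$. Then $G_N\theta(t)$ is bounded. Since $U\ge0$, identity (6.6) bounds $G_N\theta_0$ from above. It is also bounded below, so $P<\infty$. This proves (b). ∎
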